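# Event-triggered LQG control gains less than a factor of two

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest advantage that event-triggered communication can have over a schedule fixed in advance, for linear plants with Gaussian noise and quadratic cost. The criterion is excess control cost plus transmission cost. Over all dimensions, horizons and delays, and over all causal triggers and controllers, the supremum of the ratio is a universal constant $1/\kappa$. It is defined by a single scalar problem and satisfies $1.937<1/\kappa<1.972$.

For time-invariant plants, periodic sampling at twice the rate of any event-triggered scheme has at most twice its excess cost. We also prove a near-optimality guarantee for performance-barrier triggering. Finally, we give a counterexample to the published theorem that a symmetric trigger with a linear predictor is globally optimal for multidimensional plants.

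## 1. Introduction

Ong and Cortés [1] seek triggers that meet a prescribed performance while firing "as sparingly as possible". Their performance-barrier trigger waits longer than a derivative-based trigger started from the same state. This leaves open how sparingly any trigger can fire, and how much can be saved over a clock. Quantifying that saving is a long-standing problem in the field [2, 3, 4]. We study it in the standard setting with persistent noise.

**Previous results.**

- Åström and Bernhardsson [2] showed that, for a scalar integrator, level triggering reduces the variance by a factor of 3 at equal rate. This is a factor $\sqrt3$ in the sum of variance and transmission cost. Optimal triggers are known for scalar plants [5] and multidimensional integrators [6]. For general plants, [6] gives a numerical method.
- For general linear plants there are triggers that perform at least as well as periodic sampling [7, 8]. These results give no upper bound on the advantage.
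- Negative results concern particular triggers, as in large consensus networks [4], or the worst-case $\ell_2$ gain [9].
- Cogill, Lall and Hespanha [10] give a trigger for remote estimation whose cost is within a factor of 6 of the best trigger for the standard predictor.
- Soleymani, Baras, Hirche and Johansson [11, Theorem 1] state that, in every dimension, a symmetric trigger with the standard predictor is globally optimal.

**What is new.** To my knowledge, no plant-independent upper bound on the advantage of event triggering was known for LQG control. Theorem 1 gives the sharp one, and Theorem 2 turns it into a lower bound on the whole rate–performance curve. Theorem 3 compares a performance-barrier trigger with all causal schemes. Theorem 4 shows that [11, Theorem 1] is false as stated.

Theorem 4 also explains the main difficulty. A controller can profit from the information carried by silence, so a valid lower bound must cover asymmetric triggers and nonlinear controllers.

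Throughout, $\xi$ is standard normal, $\varphi_v$ is the $N(0,v)$ density, and $\varphi=\varphi_1$.

## 2. Model

Consider
$$x_{k+1}=A_kx_k+B_ku_k+w_k,\qquad y_k=C_kx_k+w_k',\qquad k=1,\dots,N.$$
The vectors $x_1,w_k,w_k'$ are independent, centred and Gaussian, possibly degenerate. The control cost is
$$\mathrm{LQ}=\mathbb E\sum_{k=1}^N\big(x_{k+1}^\top Q_kx_{k+1}+u_k^\top R_ku_k\big),\qquad Q_k\succeq0,\quad R_k\succ0.$$
Packets arrive with a fixed delay $d\ge0$. Put $T=N-d$.

A **scheme** works as follows. At time $t\le T$ the sensor knows $y_1,\dots,y_t$ and chooses $\delta_t\in\{0,1\}$. If $\delta_t=1$, it sends a message of arbitrary content and size. The input $u_k$ is any measurable function of the decisions and messages up to time $k-d$. Both sides may use a common random seed independent of the noise. A scheme is **time-triggered** if $(\delta_t)$ is deterministic.

Let $\mathrm{LQ}^0$ be the optimal control cost when every packet is sent. Given prices $\theta_t\ge0$, define
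$$J=\mathrm{LQ}-\mathrm{LQ}^0+\sum_{t=1}^T\theta_t\,\mathbb E\delta_t .$$
Let $J_{\rm ET}$ be the infimum of $J$ over all schemes, and $J_{\rm TT}$ the infimum over time-triggered schemes. Subtracting $\mathrm{LQ}^0$ can only increase the ratio $J_{\rm TT}/J_{\rm ET}$.

### Reduction to estimation

This reduction is standard. Let $S_k$ solve the control Riccati recursion, and put $\Omega_k=R_k+B_k^\top S_{k+1}B_k$ and $L_k=\Omega_k^{-1}B_k^\top S_{k+1}A_k$. Completing squares gives, for every scheme of finite cost,
$$\mathrm{LQ}=\text{const}+\sum_k\mathbb E|\Omega_k^{1/2}(u_k+L_kx_k)|^2 .$$

Write $x_k=\bar x_k+x_k^u$, where $\bar x_k$ is the state under zero input. The term $x_k^u$ is a linear function of past inputs, and both sides know it. By induction, the sensor's information at time $t$ is the $\sigma$-field $\mathcal F_t$ generated by the seed and the zero-input outputs up to time $t$. Set
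$$Z_t=\Omega_{t+d}^{1/2}L_{t+d}\,\mathbb E[\bar x_{t+d}\mid\mathcal F_t],\qquad \hat Z_t=-\Omega_{t+d}^{1/2}(u_{t+d}+L_{t+d}x^u_{t+d}).$$
Choosing the inputs is equivalent to choosing the $\hat Z_t$, and $u_k=0$ is optimal for $k\le d$. Since $\hat Z_t$ is $\mathcal F_t$-measurable, orthogonality gives
$$J=\sum_{t=1}^T\big(\mathbb E|Z_t-\hat Z_t|^2+\theta_t\mathbb E\delta_t\big),\qquad Z_t=\sum_{i=1}^tH_{t,i}\nu_i. \tag{1}$$
Here the matrices $H_{t,i}$ are deterministic. The Gaussian innovations $\nu_i$ are $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$.

Let $\ell(t)$ be the last transmission time up to $t$, or $0$ if there is none. The **standard predictor** is
$$\hat Z_t=\sum_{i\le\ell(t)}H_{t,i}\nu_i.$$
It amounts to sending the Kalman estimate, propagating it with the model, and applying the LQR gain. For a deterministic schedule it is optimal, because it equals $\mathbb E[Z_t\mid\mathcal F_{\ell(t)}]$.

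Our lower bounds use only one property of a general scheme. For $j\le t$, let $b_{j,t}$ be the value $\hat Z_t$ would take if nothing were sent in $(j,t]$. Then
$$b_{j,t}\text{ is }\mathcal F_j\text{-measurable},\qquad b_{t,t}=\hat Z_t,\qquad b_{j,t}=b_{j-1,t}\ \text{ on }\{\delta_j=0\}. \tag{2}$$

### Stationary problems

For time-invariant data, with both Riccati recursions started at fixed points, the $\nu_i$ are i.i.d. and $H_{t,i}=H_{t-i}$. We call this case **stationary**, and put
$$v(u)=\sum_{0\le k<\lfloor u\rfloor}\mathbb E|H_k\nu_1|^2 .$$

The continuous-time counterpart is the estimation of $Z_t=\int_0^tH(t-s)\,dW_s$, with $H$ continuous and $W$ a standard vector Brownian motion. Messages are sent at stopping times, and $v(u)=\int_0^u\|H(s)\|_F^2\,ds$.

A scheme **achieves** $(\rho,D)$, where $\rho>0$, if the upper limits of its expected transmission rate and its time-averaged mean-square error are at most $\rho$ and $D$.

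Sampling with period $P$ has average error
$$D_{\rm per}(P)=\frac1P\int_0^Pv(u)\,du,$$
which is nondecreasing in $P$. In discrete time, period $P\ge1$ means sending at the times $\lfloor iP\rfloor$, and $P<1$ means always sending.

## 3. Results

Consider the following scalar problem. A sensor watches a Brownian motion on $[0,1]$. A report at time $s$ costs $s$. At time 1 one also pays the squared error of the last report.

On a grid $0=s_0\le s_1\le\dots\le s_n=1$, its dynamic program is
$$U_n(x)=x^2,\qquad V_i(x)=\min\{U_i(x),\ s_i+U_i(0)\},\qquad U_{i-1}(x)=\mathbb EV_i\big(x+\sqrt{s_i-s_{i-1}}\,\xi\big). \tag{3}$$
Define $\kappa$ as the infimum of $U_0(0)$ over all finite grids.

**Theorem 1 (sharp bound on the gain).** For every problem of Section 2,
$$J_{\rm ET}\ge\kappa\,J_{\rm TT}.$$
No larger constant is valid. Moreover,
$$1-2\sum_{j\ge0}\varphi(2j+1)\ \le\ \kappa\ \le\ 1-2\varphi(1). \tag{4}$$
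Thus $0.5071<\kappa<0.5161$ and $1.937<1/\kappa<1.972$.

**Theorem 2 (rate–performance curve).** In a stationary problem, in discrete or continuous time, every achievable pair $(\rho,D)$ satisfies
$$D\ \ge\ \kappa\,D_{\rm per}(\kappa/\rho).$$
In particular:

1. Periodic sampling at rate $2\rho$ has average error at most $2D$.
2. If $v(2u)\ge2v(u)$ for all $u$, periodic sampling at rate $4\rho$ has average error at most $D$.

Even for scalar stationary discrete-time plants with a constant price, $\kappa$ cannot be replaced in Theorem 1 or 2 by a number larger than $1-2\varphi(1)$.

Next consider a stationary discrete-time problem with the prescribed performance
$$\sum_{t=1}^n|Z_t-\hat Z_t|^2\le n\bar D\qquad\text{for every $n$ and every noise realization.} \tag{5}$$
The summand is the weighted squared difference between the applied input and the ideal input. The **barrier trigger** uses the standard predictor and transmits exactly when silence would violate (5). It is a stochastic counterpart of the performance-residual trigger of [1]. It satisfies (5) because a transmission makes the current error zero.

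**Theorem 3 (barrier triggering is near-optimal).** If some scheme achieves $(\rho,D)$ with $D<\bar D$, then the barrier trigger has rate at most
$$\frac{2\rho}{(1-D/\bar D)^2}.$$

**Theorem 4 (the standard predictor is not optimal).** There is a finite-horizon problem with time-invariant data, a constant price, delay $d=1$, and positive definite noise covariances for which the following holds. Some scheme whose packets contain only the Kalman estimate has cost strictly below the infimum over all triggers combined with the standard predictor.

This problem satisfies the hypotheses of [11, Theorem 1], which asserts that an optimal pair uses the standard predictor.

## 4. Bounds on the constant

The grid with $n=1$ gives $U_0(0)=\mathbb E\min(1,\xi^2)=1-2\varphi(1)$. This is the upper bound in (4).

For the lower bound we construct an explicit certificate. Let
$$\Theta_v(y)=\sum_{m\in\mathbb Z,\ m\text{ odd}}\varphi_v(y-m).$$
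Put $q=e^{-\pi^2v/2}$. Poisson summation and Jacobi's product formula [12, §21.3] give
$$\Theta_v(y)=\frac12\sum_{j\in\mathbb Z}(-1)^jq^{j^2}e^{i\pi jy}=\frac12\prod_{j\ge1}(1-q^{2j})\big(1-2q^{2j-1}\cos\pi y+q^{4j-2}\big).$$
Each factor is positive and is smallest at $y=0$. Therefore
$$\Theta_v(y)\ge\Theta_v(0)\quad\text{for all }y,\qquad\text{and}\qquad\Theta_v(0)<\tfrac12. \tag{6}$$

For $0\le s\le1$, define
$$G(s,x)=(s-x^2)_++\int_s^1\Theta_{1-s/u}\big(x/\sqrt u\big)\,du .$$
The integral is finite because $\Theta_v\le Cv^{-1/2}$ for $v\le1$.

**Lemma 5.**

- (a) $G(1,x)\ge1-x^2$, and $G(0,0)=\Theta_1(0)$.
- (b) $G(s,x)\ge G(s,0)-s$.
- (c) $\mathbb E\,G(s',x+\sqrt{s'-s}\,\xi)\le G(s,x)$ for $s\le s'\le1$.

*Proof.* Part (a) is immediate, and (b) follows from (6).

For (c), the integrand in the definition of $G$ equals $\sqrt u\sum_{m\text{ odd}}\varphi_{u-s}(x-m\sqrt u)$. Hence
$$G(s,x)=(s-x^2)_++\sum_{m\text{ odd}}G_m(s,x),\qquad G_m(s,x)=\int_s^1\sqrt u\,\varphi_{u-s}(x-m\sqrt u)\,du .$$
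By the semigroup property of Gaussian densities,
$$\mathbb E\,G_m(s',x+\sqrt{s'-s}\,\xi)=\int_{s'}^1\sqrt u\,\varphi_{u-s}(x-m\sqrt u)\,du\le G_m(s,x).$$
This handles the terms with $|m|\ge3$.

For the remaining terms, the heat equation and two integrations by parts give
$$\frac d{du}\int_{-\sqrt u}^{\sqrt u}(u-y^2)\varphi_{u-s}(y-x)\,dy=\sqrt u\,\big[\varphi_{u-s}(x-\sqrt u)+\varphi_{u-s}(x+\sqrt u)\big].$$
Integrating over $u\in(s,1)$ yields
$$(s-x^2)_++G_1(s,x)+G_{-1}(s,x)=\mathbb E\big(1-(x+\sqrt{1-s}\,\xi)^2\big)_+ .$$
This function satisfies (c) with equality. ∎

Fix a grid. We show by backward induction that $U_i\ge1-G(s_i,\cdot)$. For $i=n$ this is (a). If it holds for $i$, then (b) gives, for every $x$,
$$s_i+U_i(0)\ge s_i+1-G(s_i,0)\ge1-G(s_i,x).$$
Thus $V_i\ge1-G(s_i,\cdot)$, and (c) gives the claim for $i-1$.

Consequently $U_0(0)\ge1-\Theta_1(0)>1/2$, which proves (4). The decimal values follow from $\varphi(1)=0.241970\ldots$, $\varphi(3)=0.004431\ldots$ and $\sum_{j\ge2}\varphi(2j+1)<2\cdot10^{-6}$.

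## 5. Proof of Theorem 1

We divide the price of each transmission among the later errors that it could reduce. Each scalar error then faces a copy of problem (3).

**Lemma 6 (one scalar target).** Let $Z=\sum_{i=1}^t\Delta_i$, where each $\Delta_i$ is scalar, centred Gaussian, $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. Put $r_j=\sum_{i>j}\operatorname{Var}\Delta_i$. Suppose the estimate $\hat Z$ has property (2). Then, for $0\le g\le r_0$,
$$\mathbb E(Z-\hat Z)^2+\sum_{j=1}^t(g-r_j)_+\,\mathbb E\delta_j\ \ge\ \kappa g .$$

*Proof.* The case $g=0$ is trivial, so rescale to $g=1$. Let $m$ be the largest index with $r_m\ge1$. Since $r_t=0$, we have $n=t-m\ge1$. Use the grid $s_0=0$ and $s_i=1-r_{m+i}$ for $1\le i\le n$. Then
$$\operatorname{Var}\Delta_{m+1}\ge s_1,\qquad\operatorname{Var}\Delta_{m+i}=s_i-s_{i-1}\quad(i\ge2).$$

All functions in (3) are even and nondecreasing in $|x|$. Taking a minimum with a constant preserves this property. Gaussian smoothing also preserves it, because $\mathbb P(|x+\sigma\xi|>c)$ is nondecreasing in $|x|$. In particular, $U_i\ge U_i(0)$.

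Put $X_i=\sum_{j\le m+i}\Delta_j-b_{m+i,t}$. For $1\le i\le n$,
$$s_i\delta_{m+i}+U_i(X_i)\ \ge\ V_i(X_{i-1}+\Delta_{m+i}). \tag{7}$$
Indeed, if $\delta_{m+i}=0$, then $X_i=X_{i-1}+\Delta_{m+i}$ by (2), and $U_i\ge V_i$. If $\delta_{m+i}=1$, the left side is at least $s_i+U_i(0)\ge\sup V_i$.

Now $X_{i-1}$ is independent of $\Delta_{m+i}$. For $i\ge2$, the right side of (7) therefore has mean $\mathbb EU_{i-1}(X_{i-1})$. For $i=1$, its mean is an average of values of $U_0$, since the increment has variance at least $s_1$. That mean is at least $U_0(0)$.

The functions $U_i$ with $i<n$ are bounded, so the expectations telescope:
$$\mathbb EX_n^2+\sum_{i=1}^ns_i\mathbb E\delta_{m+i}\ge U_0(0)\ge\kappa .$$
Since $X_n=Z-\hat Z$, this is the claim. ∎

The price shares come from linear programming duality, in the spirit of the facility-location formulation of lot sizing [13]. Let $a$ index the coordinates of $Z_t$, and put $c^a_{i,t}=\operatorname{Var}(H_{t,i}\nu_i)^a$.

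**Lemma 7 (sharing the prices).** There are numbers $0\le\lambda^a_{i,t}\le c^a_{i,t}$ such that
$$\sum_a\sum_{i\le t}\lambda^a_{i,t}=J_{\rm TT},\qquad\sum_a\ \sum_{(i,t):\,i\le j\le t}\lambda^a_{i,t}\le\theta_j\quad\text{for every }j .$$

*Proof.* Under a deterministic schedule with the standard predictor, the variance $c^a_{i,t}$ is paid exactly when nothing is sent in $[i,t]$. Thus $J_{\rm TT}$ is the minimum, over zero–one vectors $(z,p)$, of
$$\sum_j\theta_jz_j+\sum_a\sum_{i\le t}c^a_{i,t}p^a_{i,t}\qquad\text{subject to}\qquad p^a_{i,t}+\sum_{j=i}^tz_j\ge1 .$$

In each row, the coefficients of $z$ are consecutive ones. Such a matrix is totally unimodular, and remains so when an identity matrix is appended [14, Chapter 19]. The relaxation $z,p\ge0$ therefore has an integral optimum. Since costs are nonnegative, entries above 1 can be reduced to 1. So the relaxation has value $J_{\rm TT}$.

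Its dual maximizes $\sum\lambda^a_{i,t}$ subject to exactly the stated inequalities. Strong duality finishes the proof. ∎

**The inequality.** Fix any scheme. Put
$$g^a_t=\sum_{i\le t}\lambda^a_{i,t},\qquad r^a_{j,t}=\sum_{j<i\le t}c^a_{i,t}.$$
Since $0\le\lambda\le c$, we have $g^a_t\le r^a_{0,t}$ and
$$(g^a_t-r^a_{j,t})_+\le\sum_{i\le j}\lambda^a_{i,t}.$$
Lemma 6 gives
$$\mathbb E(Z^a_t-\hat Z^a_t)^2+\sum_{j\le t}\Big(\sum_{i\le j}\lambda^a_{i,t}\Big)\mathbb E\delta_j\ \ge\ \kappa g^a_t .$$
Sum over $a$ and $t$. By (1) and Lemma 7, the left side is at most $J$ and the right side equals $\kappa J_{\rm TT}$.

**Sharpness.** Fix a grid. Take a perfectly observed scalar plant with $N=n$, $d=0$ and $A_k=1$. Choose the noise so that $\bar x_k$ is a Brownian motion sampled at $s_k$. Let $B_k=0$ for $k<n$, $B_n=1$, $Q_n=R_n=2$ and $\theta_j=s_j$.

Then $Z_t=0$ for $t<n$, and $Z_n=\bar x_n$. The empty schedule costs 1. A schedule whose last transmission is at $j$ costs at least $s_j+(1-s_j)=1$. Hence $J_{\rm TT}=1$.

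With the standard predictor, the trigger that follows the minimizing choices in (3) costs $U_0(0)$. Taking the infimum over grids proves sharpness. ∎

## 6. Proof of Theorem 2

We first prove that, for every $P>0$,
$$D+\rho\int_0^P\big(v(P)-v(u)\big)\,du\ \ge\ \kappa\,v(P). \tag{8}$$
Write $v=\sum_av^a$ for the decomposition into coordinates.

*Discrete time.* Let $K=\lfloor P\rfloor$. For $t\ge K$, apply Lemma 6 to $Z^a_t$ with $g=v^a(K)$ and $r_j=v^a(t-j)$. Summing over $a$ gives
$$\mathbb E|Z_t-\hat Z_t|^2+\sum_{k=0}^{K-1}\big(v(K)-v(k)\big)\mathbb E\delta_{t-k}\ge\kappa v(K).$$
Averaging over $t$ gives (8), because $v$ is constant between consecutive integers.

*Continuous time.* Fix $n$ and $t\ge P$, and put $t_j=t-P+jP/n$. Let $\delta_j(t)$ indicate a transmission in $(t_{j-1},t_j]$. Treat $[0,t_0]$ and these $n$ intervals as the steps in Lemma 6. Property (2) holds for them. With $g=v^a(P)$, the initial interval has weight zero, so
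$$\mathbb E|Z_t-\hat Z_t|^2+\sum_{j=1}^n\big(v(P)-v(P-jP/n)\big)\mathbb E\delta_j(t)\ge\kappa v(P).$$
A given transmission makes $\delta_j(t)=1$ on a set of times $t$ of length at most $P/n$. The upper time average of $\mathbb E\delta_j(t)$ is therefore at most $\rho P/n$. Average over $t$ and let $n\to\infty$ to obtain (8).

Now take $P=\kappa/\rho$. The terms in $v(P)$ cancel, leaving
$$D\ge\rho\int_0^Pv(u)\,du=\kappa D_{\rm per}(\kappa/\rho).$$
Statement 1 follows from $\kappa>1/2$ and monotonicity. Under the hypothesis of statement 2, $D_{\rm per}(P/2)\le D_{\rm per}(P)/2$, so statement 2 follows from statement 1.

For the last assertion, take the perfectly observed plant $x_{k+1}=ax_k+u_k+w_k$, with $a\ne0$ and unit running weights. After rescaling, $Z_t=aZ_{t-1}+\nu_t$ with standard normal $\nu_t$. Let $\theta_t=1$. Every silent step of a deterministic schedule costs at least 1. Hence $J_{\rm TT}=T$, and $D_{\rm per}(P)+1/P\ge1$ for all $P$.

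Transmit whenever the prediction error exceeds 1 in absolute value. The error carried to the next step is at most $|a|$ in absolute value. The expected cost per step is therefore at most
$$\sup_{|m|\le|a|}\mathbb E\min\{1,(m+\xi)^2\},$$
which tends to $1-2\varphi(1)$ as $a\to0$. This proves the assertion for Theorem 1. It also proves it for Theorem 2, because $D\ge cD_{\rm per}(c/\rho)$ would imply $D+\rho\ge c$. ∎

**Both factors are needed.** Let the $Z_t$ be i.i.d. standard normal, so $D_{\rm per}(1/\rho)=1-\rho$. A threshold $c$ achieves $\rho=\mathbb P(|\xi|>c)$ and $D=\mathbb E[\xi^2;|\xi|\le c]$. Thus $D\le c^2(1-\rho)$ and $1-D\ge c^2\rho$. The gain at exactly equal rate is unbounded as $c\to0$. The gain at exactly equal error is unbounded as $c\to\infty$.

**A hypothesis on the noise is needed.** Let the $Z_t$ be i.i.d. with mean 0, variance 1 and $\mathbb P(Z_t\ne0)=p$. At unit price, $J_{\rm TT}=T$ and $J_{\rm ET}\le pT$.

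## 7. Proof of Theorem 3

Let $\tau$ be the first $k\ge1$ with $\sum_{i\le k}|Z_i|^2>k\bar D$.

After a transmission at time $j$, and until the next one, the errors of the standard predictor are
$$Z^{(j)}_i=\sum_{l=1}^iH_{i-l}\nu_{j+l}.$$
They form a fresh copy of $(Z_i)$. Since (5) holds at time $j$, the next waiting time of the barrier trigger is at least the corresponding copy of $\tau$. By the elementary renewal theorem, its rate is at most $1/\mathbb E\tau$.

Now take any scheme achieving $(\rho,D)$, with errors $e_t$. Fix $n\ge1$ and define the closed symmetric convex set
$$\mathcal K=\Big\{(z_1,\dots,z_n):\ \sum_{i\le k}|z_i|^2\le k\bar D\ \text{ for all }k\le n\Big\}.$$
Call $j\in\{0,\dots,T-n\}$ *good* if nothing is sent in $(j,j+n]$ and $(e_{j+1},\dots,e_{j+n})\in\mathcal K$.

At most $n\sum_{t\le T}\delta_t$ indices fail the first condition.

At most $\sum_{t\le T}|e_t|^2/\bar D$ indices fail the second, by the usual rising-sun covering argument. Take the first failing index $j$ and a $k$ with $\sum_{i\le k}|e_{j+i}|^2>k\bar D$. Discard $j,\dots,j+k-1$ and repeat. The blocks of errors used are disjoint, and each discarded index is paid for by more than $\bar D$ of squared error.

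If $j$ is good, then by (2) the error vector equals $(Z^{(j)}_1,\dots,Z^{(j)}_n)$ plus an $\mathcal F_j$-measurable shift. Anderson's inequality [15] states that translating a centred Gaussian vector cannot increase its probability of lying in a closed symmetric convex set. Conditioning on $\mathcal F_j$ therefore gives
$$\mathbb P(j\text{ is good})\le\mathbb P(\tau>n).$$

Sum over $j$, divide by $T$, and let $T\to\infty$. We obtain $\mathbb P(\tau>n)\ge1-D/\bar D-\rho n$, which also holds for $n=0$. Hence
$$\mathbb E\tau\ge\sum_{n\ge0}\big(1-D/\bar D-\rho n\big)_+\ge\frac{(1-D/\bar D)^2}{2\rho}.\qquad∎$$

## 8. Proof of Theorem 4

We construct a problem whose optimal silence region is not convex. An off-centre slice of that region carries more weight than the central slice, and the controller exploits this by shifting its estimate.

Let $\alpha_t\sim N(0,\sigma^2)$ and $\beta_t\sim N(0,1)$ be independent for $t\ge1$, and zero for $t\le0$. The sensor sees $(\alpha_t,\beta_t)$ at time $t$. Consider problem (1) with
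$$Z_t=\big(\beta_t,\ \alpha_{t-1},\ M(\alpha_{t-2}-\beta_{t-2})\big). \tag{9}$$
For $b\in\mathbb R$, put $z_1=z_2=0$ and $z_3=(0,0,Mb)$. Define
$$\Gamma(b)=\max_{1\le\tau\le4}\mathbb E\sum_{1\le k<\tau}\big(1-|Z_k-z_k|^2\big),\qquad\Gamma^*=\sup_{\tau\ge1}\mathbb E\sum_{1\le k<\tau}\big(1-|Z_k|^2\big),$$
where $\tau$ ranges over bounded stopping times. Steps 1–3 choose $b,\sigma,M$ so that $\Gamma(b)>\Gamma^*$.

**Step 1: computing $\Gamma(b)$.** For real $r$, let $f(r)=\mathbb E(1-r-\xi^2)_+$. This function is nonincreasing and 1-Lipschitz, and it is positive exactly when $r<1$. As $\varepsilon\downarrow0$,
$$f(1-\varepsilon)\sim\tfrac43\varphi(0)\varepsilon^{3/2}.$$

Put $\zeta=M(\alpha_1-\beta_1-b)$. By backward induction, the optimal remaining rewards at times 3 and 2 are
$$(1-\beta_3^2-\alpha_2^2-\zeta^2)_+\qquad\text{and}\qquad\big(1-\beta_2^2-\alpha_1^2+f(\alpha_2^2+\zeta^2)\big)_+ .$$
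Therefore
$$\Gamma(b)=\mathbb E\big(h(\alpha_1,\beta_1)+\eta_\sigma(\alpha_1,\zeta)\big)_+,$$
where $h(x,y)=1-y^2+f(x^2)$ and
$$\eta_\sigma(x,\zeta)=\int\big[f\big(x^2-f(a^2+\zeta^2)\big)-f(x^2)\big]\varphi_{\sigma^2}(a)\,da .$$
The bracket lies in $[0,1]$ and vanishes unless $a^2+\zeta^2<1$. Thus $0\le\eta_\sigma\le\sigma^{-1}\mathbf 1\{|\zeta|<1\}$.

Substitute $\alpha_1=\beta_1+b+\zeta/M$. As $M\to\infty$, dominated convergence shows that $M\big(\Gamma(b)-\mathbb Eh(\alpha_1,\beta_1)_+\big)$ tends to
$$I_\sigma(b)=\iint\Big[\big(h(y+b,y)+\eta_\sigma(y+b,\zeta)\big)_+-h(y+b,y)_+\Big]\varphi_{\sigma^2}(y+b)\varphi(y)\,d\zeta\,dy .$$
As $\sigma\to\infty$, dominated convergence gives
$$2\pi\sigma^2I_\sigma(b)\to m(b):=\int\varphi(y)\,p(y+b)\,\mathbf 1\{h(y+b,y)\ge0\}\,dy,$$
where
$$p(x)=\iint\big[f\big(x^2-f(a^2+\zeta^2)\big)-f(x^2)\big]\,da\,d\zeta .$$
The function $p$ is even, nonnegative, compactly supported and Lipschitz, and $p(1)>0$.

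**Step 2: $m(b)>m(0)$ for small $b>0$.** Write $m=m_1+m_2$, splitting the integral into $|y|\le1$ and $|y|>1$. Since $h(y,y)=1-y^2<0$ for $|y|>1$, we have $m_2(0)=0$.

On $|y|\le1$ the indicator equals 1. So $m_1$ is even, and its derivative
$$m_1'(b)=\varphi(1)\big(p(b+1)-p(b-1)\big)-\int_{-1}^1\varphi'(y)p(y+b)\,dy$$
is Lipschitz. Hence $m_1(b)\ge m(0)-Cb^2$.

Next let $b>0$ be small, and let $y=-1-e$ with $0<e\le b/2$. Then $(y+b)^2\le1-b/2$, so
$$h(y+b,y)\ge c_1b^{3/2}-3e$$
for a constant $c_1>0$. The indicator therefore equals 1 for $0<e\le c_1b^{3/2}/3$. Since $p(-1)>0$, it follows that $m_2(b)\ge c_2b^{3/2}$ with $c_2>0$. This exceeds $Cb^2$ for small $b$.

Fix such a $b$, and then fix $\sigma$ with $I_\sigma(b)>I_\sigma(0)$. There is $c_3>0$ such that, for all large $M$,
$$\Gamma(b)-\Gamma(0)\ge c_3/M. \tag{10}$$

**Step 3: longer silences are negligible.** Put
$$\zeta_i=M(\alpha_i-\beta_i),\qquad Y=\sup_{n\ge1}\sum_{i=2}^n(1-\zeta_i^2)\ge0 .$$
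Given a bounded stopping time $\tau$, replace it by $\min(\tau,3)$ if $\zeta_1^2>1$, and by $\min(\tau,4)$ otherwise. This is again a stopping time.

Since $|Z_k|^2\ge\zeta_{k-2}^2$, the lost reward is at most $(1-\zeta_1^2+Y)_+$ in the first case and at most $Y$ in the second. In both cases it is at most $Y\mathbf 1\{\zeta_1^2\le1+Y\}$.

The variable $\zeta_1$ is independent of $Y$ and has density at most $1/(2M)$. Let $\mu=\mathbb Ee^{1-\zeta_1^2}=O(1/M)$. Using $Y\sqrt{1+Y}\le e^Y-1$, we obtain
$$\Gamma^*-\Gamma(0)\le\frac{\mathbb E[Y\sqrt{1+Y}]}M\le\frac{\mathbb E[e^Y-1]}M\le\frac1M\sum_{n\ge1}\mu^n=O(M^{-2}).$$
By (10), we can fix $M$ so that $\gamma:=\Gamma(b)-\Gamma^*>0$.

**Step 4: comparing schemes.** Set the price to $\theta=1+\Gamma^*$.

Take any trigger with the standard predictor, and add a transmission at time $T+1$. Cut time into cycles that end at transmissions. For a cycle of length $\tau$ with errors $e_k$, cost minus length equals
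$$\Gamma^*-\sum_{1\le k<\tau}(1-|e_k|^2).$$
Given the past and the seed, the errors before the next transmission are a fresh copy of (9). This difference therefore has nonnegative conditional mean. Summing over cycles gives
$$J\ge T+1-\theta. \tag{11}$$

Now use, in every cycle, the stopping time that attains $\Gamma(b)$. On the third consecutive silent step, add $z_3$ to the standard prediction. The cycles are i.i.d. and have length at most 4. Their cost minus length has mean $-\gamma$. At least $T/4$ cycles are needed to cover the horizon, so Wald's identity gives
$$J\le T+3-\gamma T/4. \tag{12}$$
For large $T$, (12) is strictly below (11), with a gap linear in $T$. Fix such a $T$.

**Step 5: a nondegenerate control problem.** Let the state consist of five blocks $(\alpha^{(i)},\beta^{(i)})\in\mathbb R^2$, for $i=0,\dots,4$. Let $A$ move each block to the next position, discard the last block, and set block 0 to zero. Take $B=C=I$, $d=1$, $R=\varepsilon I$ and
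$$x^\top Qx=(\beta^{(2)})^2+(\alpha^{(3)})^2+M^2(\alpha^{(4)}-\beta^{(4)})^2 .$$
Let $W_0$ equal $\operatorname{diag}(\sigma^2,1)$ on block 0 and zero elsewhere. Give $x_1$ and $w_k$ covariance $W_0+\varepsilon I$, and give $w_k'$ covariance $\varepsilon I$.

The Riccati recursion is
$$S_k=Q+\varepsilon A^\top S_{k+1}(S_{k+1}+\varepsilon I)^{-1}A.$$
As $\varepsilon\to0$, it gives $S_k\to Q$ and $\Omega_k^{1/2}L_k\to Q^{1/2}A$.

The filtering error covariance is at most $\varepsilon I$. The Kalman correction at time $i$ can therefore be written as $\Sigma_i^{1/2}\nu_i$, with $\nu_i$ standard Gaussian and $\Sigma_i\to W_0$. In (1), this gives
$$H_{t,i}\to Q^{1/2}A^{2+t-i}W_0^{1/2}.$$
The limiting target is isometric to (9). The unused coordinates of the $\nu_i$ act only as randomization, which (11) allows.

Regard each trigger as a function of the $\nu_i$ and the seed. Under the standard predictor, the error at time $t$ is one of the finitely many sums $\sum_{j<i\le t}H_{t,i}\nu_i$. Each of these converges in $L^2$ as $\varepsilon\to0$. The cost therefore converges uniformly over all triggers.

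The cost of the shifted scheme converges for the same reason. The strict gap between (11) and (12) thus persists for small $\varepsilon>0$. ∎

## 9. Scope

The results concern noisy linear plants, whereas [1] treats noise-free nonlinear plants with sample-and-hold inputs. Our lower bounds cover sample-and-hold controllers. They also cover distributed triggers that cause network-wide updates, provided the inputs depend only on transmitted data. The time-triggered scheme that matches these bounds runs a model between packets.

The constant $\kappa$ is characterized exactly but is not evaluated in closed form. The largest gain within the class of stationary discrete-time problems with constant price lies in the same interval $(1.937,1.972)$. I have not determined it exactly.

## References

1. P. Ong and J. Cortés, *Performance-barrier-based event-triggered control with applications to network systems*, arXiv:2108.12702.
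2. K. J. Åström and B. Bernhardsson, *Comparison of Riemann and Lebesgue sampling for first order stochastic systems*, IEEE CDC, 2002.
3. C. Nowzari, E. Garcia and J. Cortés, *Event-triggered communication and control of networked systems for multi-agent consensus*, Automatica, 2019.
4. D. Meister, F. Aurzada, M. A. Lifshits and F. Allgöwer, *Time- versus event-triggered consensus of a single-integrator multi-agent system*, Nonlinear Analysis: Hybrid Systems, 2024; arXiv:2303.11097.
5. G. M. Lipsa and N. C. Martins, *Remote state estimation with communication costs for first-order LTI systems*, IEEE Trans. Automatic Control, 2011.
6. M. Thelander Andrén, B. Bernhardsson, A. Cervin and K. Soltesz, *On event-based sampling for LQG-optimal control*, arXiv:1703.10489.
7. D. Antunes and W. P. M. H. Heemels, *Rollout event-triggered control: beyond periodic control performance*, IEEE Trans. Automatic Control, 2014.
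8. S. Nishida and K. Okano, *Linear quadratic control with event-based control actions: performance beyond periodic control*, arXiv:2611.27416.
9. D. J. Antunes and J. P. Hespanha, *Event-triggered control cannot improve the $\ell_2$ gain of $h_\infty$ optimal periodic control and transmit at a smaller average rate*, arXiv:2310.17033.
10. R. Cogill, S. Lall and J. P. Hespanha, *A constant factor approximation algorithm for event-based sampling*, American Control Conference, 2007.
11. T. Soleymani, J. S. Baras, S. Hirche and K. H. Johansson, *Value of information in feedback control: global optimality*, IEEE Trans. Automatic Control, 2023; arXiv:2103.14012.
12. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge, 1927.
13. J. Krarup and O. Bilde, *Plant location, set covering and economic lot size: an O(mn)-algorithm for structured problems*, 1977.
14. A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
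15. T. W. Anderson, *The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities*, Proc. Amer. Math. Soc., 1955.
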